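\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cs}{\mathcal{C}^{\ast}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Split}{\mathit{split}}
\newcommand{\Merge}{\mathit{merge}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\columnwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title{Optimal local algorithms for interactive clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many split and merge requests a local algorithm needs in order to turn a given clustering into the one a user wants. For stable data the answer is exactly the initial error, no matter how imprecise the merge requests are or in what order they arrive. This removes the logarithmic factor, the dependence on the number of clusters and the conditions on the requests from the bounds of Awasthi, Balcan and Voevodski. We then drop the stability assumption and give upper and lower bounds that match up to absolute constants. They show that one outlier can force linearly many adversarial requests. We also show that random requests avoid this barrier.
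\end{abstract}

\section{Introduction}

A similarity function rarely determines the clustering that a user has in mind, and a natural remedy is to let the user point out mistakes. In a deployed system the clustering is already in use, so a complaint about one cluster should not disturb the others. \citet{ABV}, henceforth ABV, proposed a model for this situation. The algorithm receives an initial clustering of $n$ points. In each step the user names a cluster to be split or two clusters to be merged, without saying how, and the algorithm may reassign only the points of the named clusters. Merge requests may be imprecise. In the \emph{$\eta$-merge} model only an $\eta$-fraction of each of the two clusters must lie in a common target cluster, and in the \emph{unrestricted-merge} model one point of each is enough.

ABV bound the number of requests in terms of the overclustering error $\delta_o$ and the underclustering error $\delta_u$ of the initial clustering. Their main theorem assumes that the target is stable and that $\eta>1/2$. It guarantees convergence after $\delta_o$ split requests and
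\[
2(\delta_u+k)\log_{1/(1-\eta)} n
\]
merge requests, where $k$ is the number of target clusters. For unrestricted merges they assume that merge requests are uniformly random, and need $O(\delta_u^2\log(k/\epsilon))$ of them with probability $1-\epsilon$. They ask whether the condition on $\eta$ and the randomness can be relaxed, and they note that their main algorithm can increase the error. Their experiments reveal a further difficulty: points misplaced by the average-linkage tree can prevent convergence altogether. This paper addresses all four issues.

\medskip\noindent\textbf{Our Results}\\
Write $\delta=\delta_o+\delta_u$, and let $\eta=0$ stand for the unrestricted-merge model.

In Section~\ref{sec:stable} we show that for a stable target, \emph{$\delta_o$ split requests and $\delta_u$ merge requests suffice}, for every $\eta\in[0,1]$ and every sequence of requests. Each edit lowers the error, and no local algorithm can guarantee fewer than $\delta$ requests. The algorithm is very simple: it keeps the split procedure of ABV and answers a merge request with the union of the two clusters.

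In Section~\ref{sec:general} we make no assumption about the data. The algorithm is given an arbitrary hierarchical clustering tree, and $b$ denotes the least number of points (\emph{outliers}) whose removal makes the tree consistent with the target. Stability gives $b=0$ for the average-linkage tree. We prove that for $b\ge1$ the optimal worst-case number of requests is
\[
\Theta\Big(\delta+b\log\frac{2n}{b}+(1-\eta)\,n\Big),
\]
with absolute constants. One deterministic algorithm attains this bound without knowing $\delta$, $b$ or $k$, and it needs only $O(\delta)$ requests when $b=0$. Thus outliers have logarithmic cost when merge requests are exact, whereas for any fixed $\eta<1$ a single outlier costs $\Theta(n)$.

In Section~\ref{sec:random} we show that the linear term is due to the adversarial choice of requests. Suppose that each request is uniformly random among the feasible ones, as in the experiments of ABV, and let $P$ be of order $\delta+b\log(2n/b)$. Then $O(P\log P)$ requests suffice in expectation for $\eta>1/2$, and $O(P^2)$ suffice for every $\eta$. We do not know whether these last two bounds are optimal.

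\medskip\noindent\textbf{Related work}\\
Split and merge requests were introduced by \citet{BB08} and studied further by \citet{AZ10}, \citet{LR15} and \citet{EK17}. These papers bound the number of requests for a class of possible targets, and they do not start from a given clustering that may only be edited locally. Taking the union on an exact merge request, and halving a cluster on a split request, both go back to \citet{BB08}. Imprecise merges are due to \citet{AZ10}, who observed that unrestricted merges make even intervals on a line expensive to cluster. Our lower bound for one outlier is in the same spirit.

The closest work is ABV. We quote its arXiv version, and we know of no later improvement of its bounds. We take from it the model, the split procedure with its analysis, and the idea of marking clusters known to be pure. Our count for unions is close to its analysis of impure merges in the unrestricted model. The algorithm analyzed there splits every union again, which can undo a correct merge, and this is why it needs random requests.

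\citet{BBV08} proved that stability makes the average-linkage tree consistent with the target. \citet{BLG14} construct trees with few outliers from noisy similarities, and such trees can be used in Sections~\ref{sec:general} and~\ref{sec:random}. \citet{VRG19} recover a pruning of a tree from pairwise queries, which is a different kind of feedback.

\section{Notation and Preliminaries}
\label{sec:notation}

Let $X$ be a set of $n$ points and let $\Cs$ be the target clustering, which has $k$ clusters. For $A\subseteq X$, let $\kappa(A)$ be the number of target clusters that meet $A$. A nonempty set $A$ is \emph{pure} if $\kappa(A)=1$ and \emph{impure} otherwise. For a clustering $\C$ put $N=\sum_{A\in\C}\kappa(A)$. The overclustering error, underclustering error and total error of $\C$ are
\begin{equation}
\label{eq:errors}
\delta_o=N-|\C|,\qquad \delta_u=N-k,\qquad \delta=\delta_o+\delta_u=2N-|\C|-k .
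\end{equation}
These agree with the definitions of ABV, because $N$ counts the intersecting pairs consisting of a cluster and a target cluster. We have $\delta=0$ exactly when $\C=\Cs$. In bounds on the number of requests, the errors are those of the initial clustering.

\begin{definition}[$\eta$-merge model]
Let $\eta\in[0,1]$. The request $\Split(A)$ is \emph{feasible} if the cluster $A$ is impure. For distinct clusters $A$ and $B$, the request $\Merge(A,B)$ is \emph{feasible} if some target cluster $K$ meets both and satisfies $|A\cap K|\ge\eta|A|$ and $|B\cap K|\ge\eta|B|$.
\end{definition}

If $\C\neq\Cs$, then either some cluster is impure or two clusters lie in the same target cluster, so a feasible request exists. The user is modeled as an oracle that issues feasible requests until $\C=\Cs$. Except in Section~\ref{sec:random}, it chooses them adversarially.

\begin{definition}[Local algorithm]
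An algorithm is \emph{local} if its response to a request never changes the clustering induced on the points outside the named clusters.
\end{definition}

All our algorithms merely repartition the points of the named clusters. The definition also allows moving these points into other existing clusters, and our worst-case lower bounds cover such moves.

The algorithms use a rooted binary tree $T$ whose leaves are the points of $X$. We identify each node with the set of leaves below it.

\begin{definition}[Outliers]
The tree $T$ is \emph{laminar on} $G\subseteq X$ if for every node $v$ and every target cluster $K$ we have $v\cap K\cap G=\emptyset$, or $v\cap G\subseteq K$, or $K\cap G\subseteq v$. For the analysis we fix a largest such $G$. The $b=n-|G|$ points outside $G$ are the \emph{outliers}.
\end{definition}

If some pruning of $T$ misclassifies at most $r$ points, then $b\le r$. The case $b=0$ includes the assumption made by ABV, which we now recall.

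\begin{definition}[Stability]
Let $S$ be a symmetric similarity function, and let $S(A,A')$ be its average over $A\times A'$. The target is \emph{stable} if $S(A,K\setminus A)>S(A,A')$ for all distinct target clusters $K,K'$ and all nonempty $A\subsetneq K$ and $A'\subseteq K'$.
\end{definition}

\begin{lemma}[\citealp{BBV08}; see also ABV, Section 3]
\label{lem:linkage}
If the target is stable, then the average-linkage tree of $S$ is laminar on $X$. That is, it has $b=0$.
\end{lemma}

\section{The $\eta$-merge model under stability}
\label{sec:stable}

The procedures are given in Figure~\ref{fig:basic}. They keep no state and do not depend on $\eta$.

\begin{figure}[ht]
\caption{Basic split and merge procedures}
\label{fig:basic}
\algbox{
\textbf{Algorithm}: \textsc{Tree Split} (ABV)\\
\textbf{Input}: Cluster $A$ with $|A|\ge2$, tree $T$.
\begin{enumerate}
\item Let $v_1,v_2$ be the children of the lowest node of $T$ that contains $A$.
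\item Replace $A$ by $A_1=A\cap v_1$ and $A_2=A\cap v_2$.
\end{enumerate}
\textbf{Algorithm}: \textsc{Union}\\
\textbf{Input}: Clusters $A$ and $B$.
\begin{enumerate}
\item Replace $A$ and $B$ by $A\cup B$.
\end{enumerate}}
\end{figure}

The union of two impure clusters may look like a step backwards. However, the two clusters share a target cluster, so their union needs no more splits than they needed separately.

\begin{theorem}
\label{thm:stable}
Suppose $b=0$, as is the case for a stable target and the average-linkage tree. For every $\eta\in[0,1]$ and every sequence of feasible requests, the procedures in Figure~\ref{fig:basic} reach the target after at most $\delta_o$ split requests and $\delta_u$ merge requests. Every edit lowers one of the two errors and raises neither. If the oracle also issues $e$ infeasible requests, the total number of requests is at most $\delta+2e$.
\end{theorem}

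An infeasible request to split a single point is ignored. The proof uses two lemmas, which we state for arbitrary $b$ because they are needed again in Section~\ref{sec:general}.

\begin{lemma}
\label{lem:cut}
Let $A\subseteq X$.
\begin{itemize}
\item[\textbf{a.}] If $v$ is a node and a target cluster $K$ meets both $A\cap v\cap G$ and $(A\setminus v)\cap G$, then $v\cap G\subseteq K$. In particular, there is at most one such $K$.
\item[\textbf{b.}] If $A\subseteq G$ is impure, then \textsc{Tree Split} is \emph{clean}, meaning that $\kappa(A_1)+\kappa(A_2)=\kappa(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{a.} The first and third alternatives in the definition of laminarity fail, so the second holds.

\textbf{b.} If some $K$ met both $A_1$ and $A_2$, then part a, applied to $v_1$ and to $v_2$, would give $A\subseteq K$.
\end{proof}

Let $\delta^G$ denote the error computed after restricting both the current clustering and the target to $G$.

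\begin{lemma}
\label{lem:step}
One application of \textsc{Tree Split} or \textsc{Union}, feasible or not, raises $\delta^G$ by at most $1$.
\end{lemma}

\begin{proof}
If one of the two sets being separated or joined misses $G$, the restricted clustering does not change. Otherwise we apply \eqref{eq:errors} on $G$. A split raises $|\C|$ by $1$, and by Lemma~\ref{lem:cut}a it raises $N$ by at most $1$. A union lowers $|\C|$ by $1$ and does not raise $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Here $G=X$. By Lemma~\ref{lem:cut}b, a feasible split leaves $N$ unchanged and raises $|\C|$ by $1$. It therefore lowers $\delta_o$ by $1$ and preserves $\delta_u$.

For a feasible request $\Merge(A,B)$, let $c\ge1$ be the number of target clusters that meet both $A$ and $B$. The union lowers $N$ by $c$ and $|\C|$ by $1$. It therefore lowers $\delta_u$ by $c\ge1$ and $\delta_o$ by $c-1\ge0$. Both errors are nonnegative, so the bounds on the numbers of splits and merges follow.

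By Lemma~\ref{lem:step}, $e$ infeasible requests add at most $e$ to the error. Hence at most $\delta+e$ feasible requests can occur alongside them.
\end{proof}

ABV define a class of \emph{natural} clustering errors, which includes the correlation-clustering error. They prove that every natural error is at least $\delta$ (their Section 2.1). This gives the following.

\begin{corollary}
If the target is stable and the initial clustering has natural error $\gamma$, then $\gamma$ requests suffice for every $\eta\in[0,1]$.
\end{corollary}

For feasible requests, the proof of Theorem~\ref{thm:stable} needs only that splits are clean. Under strict separation ABV obtain clean splits from a tree built on the named cluster alone, so in that case the same bounds hold without a global tree.

\subsection{Lower bounds}

\begin{theorem}
\label{thm:lower-stable}
Let $\eta\in[0,1]$.
\begin{itemize}
\item[\textbf{a.}] For all integers $\delta_o,\delta_u\ge0$ and $n\ge2(\delta_o+\delta_u)$, there is a stable instance with these errors on which the oracle can force every local algorithm to use $\delta_o+\delta_u$ requests.
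\item[\textbf{b.}] On every instance, the oracle can force $\delta_u$ merge requests from any algorithm that only repartitions the points of the named clusters.
\end{itemize}
Both statements hold even if the algorithm is randomized and knows the target.
\end{theorem}

\begin{proof}
The oracle requests a split whenever one is feasible, and a merge otherwise.

\textbf{a.} Take $\delta_o$ pairs of points, each forming one initial cluster and two target clusters. Take $\delta_u$ further pairs, each forming two initial clusters and one target cluster. Let the remaining points be singletons in both clusterings. The similarity that equals $1$ within target clusters and $0$ across them makes the target stable.

Call a pair \emph{fresh} if neither of its points has been in a named cluster. By locality, the clustering induced on the fresh pairs is the initial one. So the target is not reached while a fresh pair remains, and no cluster meets two fresh pairs. A split request therefore touches at most one fresh pair. A merge request is issued only when all clusters are pure, so it names two subsets of one target cluster and also touches at most one fresh pair.

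\textbf{b.} When all clusters first become pure, only splits have been requested. The clustering then refines both the initial clustering and the target, so it has at least $\delta_u+k$ clusters. A split request cannot lower the number of clusters, and a merge request lowers it by at most one.
\end{proof}

\subsection{Correlation-clustering error}

Let $\delta_{cc}$ be the number of ordered pairs of points that are together in exactly one of $\C$ and $\Cs$. Our edits always lower $\delta$, but one may also ask that they never raise $\delta_{cc}$. For $\eta>2/3$, ABV achieve this with up to $\delta_{cc}$ requests. We find exactly when it is compatible with the optimal number of requests.

\begin{theorem}
If $b=0$ and $\eta\ge1/\sqrt2$, the procedures in Figure~\ref{fig:basic} never raise $\delta_{cc}$ on a feasible request. If $\eta<1/\sqrt2$, no algorithm that finishes within $\delta$ requests on all stable instances has this property.
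\end{theorem}

\begin{proof}
A clean split separates only points of different target clusters. In a feasible merge, $g\ge\eta^2|A||B|$ pairs of $A\times B$ lie within a target cluster, and the union changes $\delta_{cc}$ by $2(|A||B|-2g)$. This proves the first claim.

For the second, let the initial clustering be $\{A,B\}$ with $|A|=|B|=r$. Put $c=\max\{1,\lceil\eta r\rceil\}$, and take $r$ so large that $2c^2<r^2$. Let $K$ consist of $c$ points of $A$ and $c$ points of $B$, and let the similarity be $1$ within $K$ and $0$ elsewhere. Consider the target $\{X\}$ and the target consisting of $K$ and singletons. Both are stable, and $\Merge(A,B)$ is feasible for both. The first has $\delta=1$, so the algorithm must answer this request with $\{X\}$. For the second target, that answer raises $\delta_{cc}$ by $2(r^2-2c^2)>0$.
\end{proof}

\section{The $\eta$-merge model without stability}
\label{sec:general}

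With even one outlier the basic procedures may cycle, because an outlier attached near the root is split off and then merged back. We make two changes. First, every split also shrinks the cluster by a constant factor, so that outliers are soon isolated. Second, we eventually take unions only of clusters that are known to be pure.

For a set $A$ with $|A|\ge2$, walk down from the root of $T$, always entering a child that contains the most points of $A$. Stop at the first node $v$ with $|A\cap v|\le\frac23|A|$. The parent of $v$ contains more than $\frac23|A|$ points of $A$, so $|A\cap v|>\frac13|A|$. The \emph{balanced cut} of $A$ is its partition into $A\cap v$ and $A\setminus v$; this is the classical separator for binary trees. The procedure \textsc{Balanced Split} in Figure~\ref{fig:general} uses it to produce at most three pieces, each with at most $\frac23|A|$ points.

For $\eta<1$ put $L=\max\{1,\lceil 1/(1-\eta)\rceil-1\}$. Then
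\begin{equation}
\label{eq:L}
(1-\eta)(L+1)\ge1\qquad\text{and}\qquad 1-\eta\le 1/L\le2(1-\eta).
\end{equation}
Moreover, either $L=1$ or $(1-\eta)L<1$. Hence \emph{a cluster with at most $L$ points that occurs in a feasible merge request is pure}. For $\eta=1$ we put $L=\infty$ and $n/L=0$, and the same statement holds.

\begin{figure}[ht]
\caption{Procedures for an arbitrary tree}
\label{fig:general}
\algbox{
\textbf{Algorithm}: \textsc{Balanced Split}\\
\textbf{Input}: Cluster $A$ with $|A|\ge2$, tree $T$.
\begin{enumerate}
\item Apply \textsc{Tree Split} to $A$.
\item If a piece has more than $\frac23|A|$ points, divide it by its balanced cut.
\end{enumerate}
\textbf{Algorithm}: \textsc{Two Phases}\\
\textbf{Input}: Initial clustering, tree $T$, parameter $\eta$.
\begin{enumerate}
\item Answer the first $\lfloor n/L\rfloor$ requests as in Figure~\ref{fig:basic}.
\item Declare all clusters unmarked, and answer each later request by the first rule that applies.
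\begin{enumerate}
\item If an unmarked cluster with more than $L$ points is named, apply balanced cuts to each such named cluster until all its pieces have at most $L$ points.
\item On $\Split(A)$, apply \textsc{Balanced Split} to $A$.
\item On $\Merge(A,B)$, apply \textsc{Union} and mark the result.
\end{enumerate}
The pieces produced in (a) and (b) are unmarked.
\end{enumerate}}
\end{figure}

Put $\Lambda=b\,\big(4+\log_{3/2}(n/b)\big)$, with $\Lambda=0$ when $b=0$. This quantity is increasing in $b$ for $0\le b\le n$.

\begin{theorem}
\label{thm:general}
For every tree, every target, every $\eta\in[0,1]$ and every sequence of feasible requests, \textsc{Two Phases} reaches the target after at most
\[
2\delta+4\Lambda+14(1-\eta)n
\]
requests. If $b=0$, it uses at most $9\delta$ requests.
\end{theorem}

The main point of the proof is that balanced cuts, although they need not be clean, do not add to the number of splits needed on $G$.

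\begin{lemma}
\label{lem:refine}
Start from a partition of $X$ with overclustering error $\delta_o$. Refine it by any sequence of balanced cuts of arbitrary parts and \textsc{Balanced Splits} of impure parts. Then the number of \textsc{Balanced Splits} is at most $\delta_o+\Lambda$.
\end{lemma}

\begin{proof}
Let $\phi(A)=\max\{\kappa(A\cap G)-1,0\}$, and let $\Phi$ be the sum of $\phi$ over the current parts. Initially $\Phi\le\delta_o$. We claim that for every set $A$ and every node $v$,
\[
\phi(A\cap v)+\phi(A\setminus v)\le\phi(A).
\]
This is clear if no target cluster meets both $A\cap v\cap G$ and $(A\setminus v)\cap G$. Otherwise Lemma~\ref{lem:cut}a gives $\phi(A\cap v)=0$, and $\phi(A\setminus v)\le\phi(A)$ by monotonicity.

Every operation consists of cuts along nodes, so $\Phi$ never increases. By Lemma~\ref{lem:cut}b, a \textsc{Balanced Split} of an impure part contained in $G$ lowers $\Phi$ by at least $1$. Hence there are at most $\delta_o$ such splits.

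It remains to count the parts that contain an outlier and undergo a \textsc{Balanced Split}. Assume $b\ge1$. Any two of these parts are disjoint, or else one lies inside the other and has at most $2/3$ of its size. So for each $i\ge1$, those with size in $\big((2/3)^in,(2/3)^{i-1}n\big]$ are pairwise disjoint, and there are at most $\min\{b,(3/2)^i\}$ of them. Their sizes are at least $2$, so only indices with $(3/2)^i\le n$ occur. The indices with $(3/2)^i\le b$ contribute at most $3b$ in total. There are at most $1+\log_{3/2}(n/b)$ other indices, each contributing at most $b$. The sum is at most $\Lambda$.
\end{proof}

\begin{lemma}
\label{lem:phase2}
If the second phase starts from a clustering with error $\delta'$, it reaches the target after at most $2\delta'+3\Lambda+4n/L$ requests.
\end{lemma}

\begin{proof}
Let $\C'$ be this clustering, with errors $\delta_o'$ and $\delta_u'$. When rule (c) is applied, each of the two clusters is marked or has at most $L$ points. By induction both are pure, and since they share a target cluster, their union is pure. Thus marked clusters are pure and are never divided.

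Rules (a) and (b) produce pieces with at most $L$ points, so every unmarked cluster with more than $L$ points belongs to $\C'$. Hence rule (a) is used at most $n/L$ times. Each final piece produced by (a) is at least a third of a set with more than $L$ points, so (a) creates at most $3n/L$ clusters in all.

If we disregard the unions, rules (a) and (b) refine $\C'$ as in Lemma~\ref{lem:refine}. So rule (b) is used at most $\delta_o'+\Lambda$ times, and each use adds at most two clusters. Each use of (c) removes a cluster. The process therefore ends, and it ends with $k$ clusters. Since $|\C'|-k=\delta_u'-\delta_o'$, the number of uses of (c) is at most
\[
|\C'|-k+3n/L+2(\delta_o'+\Lambda)=\delta'+2\Lambda+3n/L .
\]
Adding the three counts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Restoring one outlier to the restricted clusterings raises each of $N$, $|\C|$ and $k$ by $0$ or $1$, and it raises $N$ whenever it raises one of the other two. By \eqref{eq:errors}, every clustering therefore satisfies $\delta^G\le\delta\le\delta^G+2b$. Together with Lemma~\ref{lem:step}, this shows that the error after the first phase satisfies $\delta'\le\delta+n/L+2b$. By Lemma~\ref{lem:phase2}, the total number of requests is at most
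\[
n/L+2(\delta+n/L+2b)+3\Lambda+4n/L\;\le\;2\delta+4\Lambda+7n/L,
\]
where we used $4b\le\Lambda$. The first claim follows from \eqref{eq:L}.

Now let $b=0$. If $\delta\le n/L$, then by Theorem~\ref{thm:stable} the first phase reaches the target within $\delta$ requests. Otherwise the displayed bound is at most $9\delta$.
\end{proof}

\subsection{Lower bounds}

The two terms involving $n$ are necessary even when the initial error is $1$ and locality is not required.

\begin{theorem}
\label{thm:lower-general}
Fix a tree on $n\ge2$ points, a constant similarity function, and the initial clustering $\{X\}$. Consider any algorithm, possibly randomized and not local.
\begin{itemize}
\item[\textbf{a.}] For every $\eta$ and every $1\le b\le n/2$, there are an oracle and a target with at most $b$ outliers that force at least $\frac b4\log_6\frac nb$ requests in expectation.
\item[\textbf{b.}] For every $\eta<1$, there are an oracle and a target with at most one outlier that force at least $(1-\eta)n/8$ requests in expectation.
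\end{itemize}
In both cases the target has $k=2$, and $\delta=1$.
\end{theorem}

\begin{proof}
The targets have the form $\{Z,X\setminus Z\}$. Every tree is laminar on $X\setminus Z$, so there are at most $|Z|$ outliers. We choose the target at random and describe a deterministic oracle, so by averaging it suffices to consider deterministic algorithms. Let $R\ge1$ be the number of requests. We order the clusters of any clustering by their least elements.

\textbf{a.} Choose uniformly among the $M\ge\frac12\binom nb\ge\frac12(n/b)^b$ targets with $|Z|=b$. The oracle inspects the first three clusters, or all of them if there are fewer. If one is impure, it requests a split of that cluster. If there are three and all are pure, two of them lie in the same target cluster, and it requests their merge. In the remaining case the clustering is the target.

For a given clustering this oracle has at most six possible requests. Hence at most $6+\dots+6^t\le2\cdot6^t$ targets have $R\le t$. Let $t$ be the largest integer with $6^t\le M/4$. Then $R\ge t+1$ with probability at least $1/2$, and so
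\[
\E R\ge\tfrac12\log_6(M/4)\ge\tfrac b2\log_6(n/b)-1 .
\]
Adding the inequality $\E R\ge1$ and dividing by two gives the claim.

\textbf{b.} Let $Z=\{z\}$ with $z$ uniform in $X$. The \emph{default} request is $\Split(X)$ if there is only one cluster, and otherwise it is the merge of the first two clusters. The oracle issues the default request whenever it is feasible.

By \eqref{eq:L}, a cluster with more than $L$ points has at least an $\eta$-fraction of its points, and at least one point, in $X\setminus\{z\}$. So the default request can be infeasible only if $z$ lies in one of the first two clusters and that cluster has at most $L$ points. For a given clustering this happens for at most $2L$ values of $z$.

Consider the clusterings $\C_1,\C_2,\dots$ that the algorithm produces when it receives only default requests. If the default request is feasible for each of $\C_1,\dots,\C_t$, then the true run produces these clusterings and none of them is the target. Hence $\Pr[R\le t]\le2Lt/n$. Taking $t=\lfloor n/(4L)\rfloor$ gives $\E R\ge n/(8L)\ge(1-\eta)n/8$.
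\end{proof}

\begin{corollary}
Let $\eta\in[0,1]$ and $1\le d\le n/2$. Consider instances with $n$ points, initial error at most $d$ and at most $b$ outliers. The least worst-case expected number of requests achievable by a local algorithm is exactly $d$ if $b=0$, and is
\[
\Theta\Big(d+b\log\frac{2n}b+(1-\eta)n\Big)
\]
if $1\le b\le n$. The implied constants are absolute.
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:stable} and~\ref{thm:general}. The lower bound $d$ is Theorem~\ref{thm:lower-stable}a. For $b\ge1$, take the largest of this bound and the two bounds in Theorem~\ref{thm:lower-general}. If $b>n/2$, apply Theorem~\ref{thm:lower-general}a with $\lfloor n/2\rfloor$ in place of $b$. This gives $\Omega(n)$, while $b\log(2n/b)=O(n)$.
\end{proof}

\section{Random requests without stability}
\label{sec:random}

The oracle in Theorem~\ref{thm:lower-general}b keeps requesting merges while an impure cluster goes unreported. We now assume that each request is drawn uniformly from all currently feasible splits and merges. The tree and the target remain arbitrary. Put
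\[
Q=\delta_o+\Lambda,\qquad P=2\delta+2Q,
\]
and assume $\delta\ge1$.

Both algorithms in Figure~\ref{fig:random} maintain a partition of $X$ into \emph{atoms}, and every cluster is a union of atoms. The atoms start as the initial clusters. They change only when a split request names a single atom, which then undergoes a \textsc{Balanced Split}. The remaining rules serve to expose impure atoms that have been absorbed into larger clusters. The first algorithm does this by binary search, and the second by undoing unions.

\begin{figure}[ht]
\caption{Procedures for random requests}
\label{fig:random}
\algbox{
\textbf{Algorithm}: \textsc{Search} (for $\eta>1/2$)\\
Some disjoint pairs of clusters are designated as \emph{trials}; initially there are none. A trial with $r$ atoms in total has \emph{level} $\lceil\log_2r\rceil$. Clusters in no trial are \emph{free}.
\begin{enumerate}
\item On $\Split(A)$, first cancel the trial containing $A$, if any, so that its clusters become free. If $A$ is an atom, apply \textsc{Balanced Split}. Otherwise divide $A$ into two clusters whose numbers of atoms differ by at most one, and make them a trial.
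\item On $\Merge(A,B)$, apply \textsc{Union} if both clusters are free. If they lie in two different trials, cancel the one of higher level, breaking ties arbitrarily. Otherwise do nothing.
\end{enumerate}
\textbf{Algorithm}: \textsc{Undo} (for any $\eta$)\\
A cluster is \emph{seen} unless it is an initial cluster that no earlier request has named. Let $s$ be the current number of seen clusters.
\begin{enumerate}
\item On $\Split(A)$, apply \textsc{Balanced Split} if $A$ is an atom. Otherwise replace $A$ by the two clusters whose union formed it.
\item On $\Merge(A,B)$, if both clusters are seen, apply \textsc{Union} with probability $1/(2s)$. In all other cases leave the clustering unchanged.
\end{enumerate}}
\end{figure}

\begin{theorem}
\label{thm:random}
Suppose that requests are uniformly random. For every tree and every target:
\begin{itemize}
\item[\textbf{a.}] If $\eta>1/2$, \textsc{Search} reaches the target after $O(P\log P)$ requests in expectation.
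\item[\textbf{b.}] For every $\eta\in[0,1]$, \textsc{Undo} reaches the target after $O(P^2)$ requests in expectation.
\end{itemize}
The implied constants are absolute.
\end{theorem}

We first record some counts common to both algorithms. Call a set \emph{settled} if it is both an initial cluster and a target cluster. No feasible request ever names a settled cluster.

\begin{lemma}
\label{lem:atoms}
At most $2\delta$ initial clusters, and at most $2\delta$ target clusters, are not settled. In any run, at most $Q$ split requests name an atom, and at any time at most $P$ atoms are not settled.
\end{lemma}

\begin{proof}
At most $\delta_o$ initial clusters are impure. A pure unsettled initial cluster lies in a target cluster that meets $r\ge2$ initial clusters, and this target cluster contributes $r-1\ge r/2$ to $\delta_u$. So at most $\delta_o+2\delta_u\le2\delta$ initial clusters are unsettled. The bound for target clusters is symmetric. Lemma~\ref{lem:refine}, applied to the atoms, gives the bound $Q$. Each split of an atom adds at most two atoms, which gives the bound $P$.
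\end{proof}

Below, $R_t$ and $S_t$ denote the numbers of requests and of split requests issued in the first $t$ steps. A run that has reached the target issues no further requests. It suffices to bound $\E R_t$ independently of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:random}a]
Say that a set has \emph{color} $K$ if at least an $\eta$-fraction of it lies in the target cluster $K$. Since $\eta>1/2$, a set has at most one color, and a merge is feasible exactly when the two clusters have the same color. A disjoint union of sets of color $K$ has color $K$. By induction, in every cluster with two or more atoms, and in every trial, all atoms have a common color. Every trial contains an impure cluster, because its two clusters have the same color and an impure union.

Let $H=\lceil\log_2P\rceil+1$, which exceeds every level. For each unsettled target cluster $K$, let $\psi_K$ be the least level of a trial of color $K$, or $H$ if there is no such trial. Merge requests do not change any $\psi_K$. A split of a cluster with two or more atoms either adds a trial, or replaces a trial by one of the same color and lower level. So only the split of an atom can raise $\sum_K\psi_K$, and it does so by at most $H$.

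Call a request \emph{good} if it splits an atom or lowers some $\psi_K$. By Lemma~\ref{lem:atoms}, a run contains at most
\[
Q+(2\delta+Q)H\le PH
\]
good requests. Call a merge request \emph{effective} if it causes a union or cancels a trial. Consider the number of unsettled clusters plus the number of trials. It starts at no more than $2\delta$, falls by $1$ with each effective request, and rises by at most $2$ with each split request. Hence the first $t$ steps contain at most $2\delta+2S_t$ effective requests.

Now fix a state of the algorithm. Group the clusters by color, and put each colorless cluster in a group of its own. Every feasible request belongs to exactly one group. Suppose a group has $s$ clusters and $r$ feasible requests, of which $p$ are splits, $e$ are effective and $g$ are good. We claim that
\begin{equation}
\label{eq:drift}
r+8p\le4e+500g .
\end{equation}
A colorless cluster is an impure atom, so its group has $r=p=g=1$ and the claim holds. In the group of a color $K$ we have $p\le s$ and $r\le s(s+1)/2$, so $r+8p\le(s^2+17s)/2$. There are three cases.

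\begin{itemize}
\item Suppose $s\ge25$. If the group has $u$ free clusters and $j$ trials, then $s=u+2j$ and
\[
e=\binom u2+4\binom j2=\frac{u^2+(2j)^2}2-\frac u2-2j\ge\frac{s^2}4-s .
\]
Thus $4e\ge s^2-4s\ge(s^2+17s)/2$.
\item Suppose $s\le24$ and $g\ge1$. Then $r+8p\le492\le500g$.
\item Suppose $g=0$. The group has no trial, since splitting an impure cluster of a trial of least level would be good. It then has no impure cluster, since splitting one would either split an atom or lower $\psi_K$ from $H$. So $p=0$ and $r=e$.
\end{itemize}

This proves \eqref{eq:drift}. Sum it over the groups and divide by the number of feasible requests. For the next request we obtain
\[
1+8\Pr[\text{split}]\le4\Pr[\text{effective}]+500\Pr[\text{good}] .
\]
Summing over the first $t$ steps and taking expectations gives
\[
\E R_t+8\,\E S_t\le4\,(2\delta+2\,\E S_t)+500PH .
\]
Hence $\E R_t\le8\delta+500PH=O(P\log P)$.
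\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}b]
Let $I_t$ be the number of unions in the first $t$ steps in which at least one of the two clusters is impure. Every other union produces a pure cluster and is never undone. So at most $I_t$ split requests undo a union, and Lemma~\ref{lem:atoms} gives $S_t\le Q+I_t$.

Fix a state with $f$ feasible requests and $p$ impure clusters. The next request is a split with probability $p/f$. At most $ps$ feasible merges name two seen clusters of which at least one is impure, and each is carried out with probability $1/(2s)$. So the step contributes to $I_t$ with probability at most $p/(2f)$. It follows that $\E I_t\le\frac12\E S_t\le\frac12(Q+\E I_t)$. Thus $\E I_t\le Q$ and $\E S_t\le2Q$.

There are at most $P$ unsettled atoms, so at any time at most $P$ unions have been made and not undone. The total number of unions in the first $t$ steps is therefore at most $P+I_t$. Also $s\le P$, so each merge request on two seen clusters causes a union with probability at least $1/(2P)$. The expected number of such requests is therefore at most $2P(P+Q)$. Finally, at most $2\delta$ merge requests name a cluster that is not yet seen. Altogether,
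\[
\E R_t\le2Q+2P(P+Q)+2\delta\le3P^2+P. \qedhere
\]
\end{proof}

\section{Discussion}

For adversarial requests, the worst-case cost of local interactive clustering is now known exactly when the tree is consistent with the target, and up to constant factors when it is not. Imprecise merge requests alone cost nothing, and outliers alone cost a logarithm each. Together they can force linearly many requests.

Some questions remain. We do not know whether $O(\delta+b\log(2n/b))$ random requests suffice for every $\eta$. The parameter $b$ is a property of the tree, and we have not shown how to construct a tree with few outliers from a similarity function that becomes stable after a few points are deleted. Finally, unlike the procedures of Section~\ref{sec:stable}, those of Sections~\ref{sec:general} and~\ref{sec:random} may raise the error temporarily or decline a merge. We have not tested them experimentally, and it would be useful to know how often this happens on real data.

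\end{document}
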